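# Ballistic islands and arbitrarily many attractors for a particle propelled in a regular flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariel and Schiff found numerically that a self-propelled spheroid in an array of vortices has elliptic islands of ballistic motion, which can coexist with attracting ballistic orbits. We prove that both phenomena occur. A diagonal ballistic periodic orbit exists for every swimming speed and every prolate shape. It is elliptic on an open set of parameters that includes the values used to model bacteria, and it lies in an island at almost every point of this set. For slow, nearly spherical swimmers we obtain attracting ballistic orbits in each non-diagonal direction whose slope is a ratio of odd integers. Arbitrarily many attractors therefore coexist with an island. We also obtain attractors enclosed by invariant tori. No numerical integration is used.

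## 1 Introduction

Lévy walks in deterministic flows are commonly traced to regions of phase space in which the motion is regular and ballistic. When the flow is reversible but does not preserve volume, such regions can be conservative or dissipative [5]. We study this alternative for the system

$$
\begin{aligned}
\dot x&=\sin x\cos y+V\cos\theta,\\
\dot y&=-\cos x\sin y+V\sin\theta,\\
\dot\theta&=\sin x\sin y-D\cos x\cos y\sin2\theta .
\end{aligned}\tag{1.1}
$$

It describes a spheroid with shape parameter $D\in[0,1]$, swimming at speed $V>0$ in the flow with stream function $\psi=\sin x\sin y$. The variables and time are those of [1] multiplied by $\pi$. The model appears in Torney and Neufeld [3], and was proposed in [2] to explain Lévy walks of swarming bacteria.

Ariel and Schiff [1] gave a computer-aided argument for one ballistic periodic orbit at $(V,D)=(1/2,12/13)$. Their simulations show an island around it and, at other parameters, attracting orbits, sometimes inside invariant tori. Berman and Mitchell [4] studied numerically the tori that trap a swimmer in one vortex. Attractors are known to accumulate on elliptic points of generic reversible maps [7], but this says nothing about a prescribed system. We know of no earlier proof that (1.1) has a ballistic island or a ballistic attractor.

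Write $\mathbf r=(x,y)$ for the position in the unwrapped plane. An orbit is *ballistic* if $|\mathbf r(t)-\mathbf r(0)|\ge ct$ for some $c>0$ and all large $t$. A periodic orbit on the torus has winding numbers $(m,n,0)$ if, in one period, $\mathbf r$ advances by $2\pi(m,n)$ and $\theta$ returns to its value. A *ballistic island* is an invariant open solid torus of ballistic orbits whose boundary carries quasiperiodic motion. We denote by ${\rm MSD}(t)$ the average of $|\mathbf r(t)-\mathbf r(0)|^2$ over uniformly distributed initial conditions.

**Theorem 1.** *For all $V>0$ and $D\in[0,1]$, system (1.1) has a symmetric periodic orbit T1 with winding numbers $(1,1,0)$, depending analytically on $(V,D)$. The set $\mathcal E$ of parameters at which T1 is elliptic is relatively open and contains*

*(a) all points $(V,1)$;*

*(b) all points $(1/2,D)$ with $12/13\le D\le1$;*

*(c) for each $D\in(0,1)$, all points $(V,D)$ with $V$ sufficiently small.*

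*For almost every $(V,D)\in\mathcal E$, the orbit T1 lies in arbitrarily thin ballistic islands, and ${\rm MSD}(t)\asymp t^2$ as $t\to\infty$.*

For coprime odd positive integers $m,n$, set

$$
K=\frac{\pi(m+n-1)\sqrt{m^2+n^2}}{4mn},\qquad
\Lambda(z)=\Bigg(\sum_{\substack{1\le k<m+n\\ k\ \rm odd}}-\sum_{\substack{2\le k<m\\ k\ \rm even}}-\sum_{\substack{2\le k<n\\ k\ \rm even}}\Bigg)\operatorname{artanh}\frac z{2k-1}.
$$

**Theorem 2.** *Let $D=\kappa V\log(1/V)$ with $\kappa>0$, and suppose $\kappa\Lambda'(0)<K$. This inequality holds for every pair $(m,n)$ if $\kappa<\pi/(2\sqrt2)$. For all sufficiently small $V$, locally uniformly in $\kappa$, the following hold.*

*(a) If $m\ne n$, there are an asymptotically stable periodic orbit and a repelling periodic orbit with winding numbers $(m,n,0)$.*

*(b) If $K<2\kappa\int_0^1\Lambda$, there is a ballistic island with direction $(m,n)$. When $m\neq n$, it contains both orbits of (a).*

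*In either case ${\rm MSD}(t)\asymp t^2$.*

**Corollary 3.** *For $0.81\le\kappa\le1.11$ and small $V$, a ballistic island coexists with attracting ballistic orbits. As $V\to0$ their number tends to infinity and their directions become dense in the circle. For $2\le\kappa\le2.8$ and small $V$, an attracting ballistic orbit is enclosed by an invariant torus.*

Several ideas are borrowed. Shooting between lines of symmetry was used for ballistic orbits of ABC flows in [8]. The open channels of a cellular flow with a mean drift of rational slope were studied by Soward and Childress [9]. The creation of attractor–repeller pairs by symmetry breaking is discussed in [5,6]. The alternative between twist and linearizability in Section 2.4 follows Rüssmann's argument for area-preserving maps [11].

Section 2 constructs T1, determines its stability and proves Theorem 1. Section 3 derives a return map for slow swimmers and proves Theorem 2 and Corollary 3. Section 4 lists what remains open.

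## 2 Basic analysis

### 2.1 Symmetries

System (1.1) is invariant under translation of $\mathbf r$ by $(\pi,\pm\pi)$, and under the reflections $(x,y,\theta)\mapsto(x,-y,-\theta)$ and $(x,y,\theta)\mapsto(-x,y,\pi-\theta)$. It is reversed by the involutions

$$
R(x,y,\theta)=(\pi-x,-y,\theta),\qquad G(x,y,\theta)=(-y,-x,\tfrac\pi2-\theta).
$$

Their product $RG(x,y,\theta)=(\pi+y,x,\frac\pi2-\theta)$ is a symmetry, whose square is translation by $(\pi,\pi)$.

We use two published results, together with the standard reversible normal form [10].

**(S) The small twist theorem for reversible maps** [10]. Let $\omega$ be real-analytic with $\omega'\ne0$ on a compact interval $I$, and fix a complex neighborhood of $\mathbb T\times I$. There is $\epsilon_0>0$, independent of $\delta\in(0,1]$ and $\omega_0\in\mathbb R$, with the following property. Suppose a real-analytic map

$$
(\vartheta,r)\mapsto\big(\vartheta+\omega_0+\delta(\omega(r)+\xi_1),\ r+\delta\xi_2\big)
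$$

is reversed by $(\vartheta,r)\mapsto(-\vartheta,r)$, and $|\xi_1|+|\xi_2|<\epsilon_0$ on that neighborhood. Then the map has an invariant curve $r=r(\vartheta)$ in $\mathbb T\times I$, on which it is conjugate to an irrational rotation.

**(L) Linearization** [11,12]. A formally linearizable holomorphic germ of $(\mathbb C^2,0)$ with multipliers $e^{\pm2\pi i\gamma}$, $\gamma$ Diophantine, is holomorphically linearizable.

### 2.2 A ballistic periodic orbit

Put $\eta=-y$, and let a prime denote differentiation in backward time $s=-t$. Abbreviate

$$
a=\sin x\cos\eta,\quad b=\cos x\sin\eta,\quad h=\sin x\sin\eta,\quad e=\cos x\cos\eta,\quad S=\sin2\theta .
$$

Then $x'=-N$, $\eta'=A$ and $\theta'=B$, where

$$
N=a+V\cos\theta,\qquad A=b+V\sin\theta,\qquad B=h+DeS .
$$

Start at $(x,\eta,\theta)=(\pi/2,0,\theta_1)\in{\rm Fix}\,R$, with $0<\theta_1<\pi/4$. Follow the solution in the prism $0\le\eta\le x\le\pi/2$, $0\le\theta\le\pi/4$. For $s>0$ the quantities $N,A,B$ are positive. The solution therefore leaves transversally through the face $x=\eta$ or the face $\theta=\pi/4$, and the value $J$ of $(x-\eta)-(\pi/4-\theta)$ at the exit is continuous in $\theta_1$.

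The solution with $\theta_1=0$ runs along $\eta=\theta=0$ to $x=0$, so $J<0$ for small $\theta_1$. For $\theta_1$ near $\pi/4$ the exit is through $\theta=\pi/4$ with $x>\eta$, so $J>0$. Hence $J$ has a zero. The corresponding *arc* ends, at a time $s=\tau$, at a point $(x,\eta,\theta)=(X,X,\pi/4)\in{\rm Fix}\,G$.

By reversibility, the full solution is carried to itself by $RG$, with time shift $2\tau$. It is thus periodic on the torus with winding numbers $(1,1,0)$. Up to a reflection, it has the winding numbers and symmetry of the orbit called T1 in [1], and we keep that name. We shall see that the zero of $J$ is unique.

Set

$$
f=A/N,\qquad g=B/N,\qquad Z=a\sin\theta-b\cos\theta,\qquad u=a\cos\theta+b\sin\theta .
$$

Differentiation gives

$$
\begin{aligned}
h'&=VZ,\\
Z'&=eZ\cos2\theta-(1-D)eS(u+V)-VB,\\
u'&=-e\big[(u+V)\cos2\theta+(1+D)SZ\big].
\end{aligned}\tag{2.1}
$$

On the arc, $Z(0)>0$, $Z(\tau)=0$, and $Z'<0$ at every zero of $Z$. So $Z>0$ on $[0,\tau)$. Since $Z=N\sin\theta-A\cos\theta$, we have $f<\tan\theta<1$ there. Also $h'\le VN\sin\theta$, and $\theta$ increases with $s$. Therefore

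$$
f\le\tan\theta,\qquad x+\eta\le\frac\pi2,\qquad h\le V\Big(\frac\pi2-x\Big)\sin\theta .\tag{2.2}
$$

### 2.3 Stability

Consider tangent vectors along the arc modulo the vector field. Represent each by $(0,\delta\eta,\delta\theta)$, and call $\mu=\delta\theta/\delta\eta$ its slope. The variational equation for $(\delta\eta,\delta\theta)$ has matrix entries

$$
\begin{aligned}
c_{11}&=e+fh,&c_{12}&=V(\cos\theta+f\sin\theta),\\
c_{21}&=a-DbS+gh,&c_{22}&=2De\cos2\theta+gV\sin\theta ,
\end{aligned}
$$

and so

$$
\mu'=c_{21}+(c_{22}-c_{11})\mu-c_{12}\mu^2 .\tag{2.3}
$$

Let $\mu_1,\mu_2$ be the solutions with $\mu_1(0)=0$ and $\mu_2(0)=\infty$. These are the $-1$ and $+1$ eigendirections of $R$. As $c_{12},c_{21}>0$, we have $0<\mu_1<\mu_2<\infty$ for $s>0$.

At $s=\tau$ we have $f=1$. There $G$ has the $-1$ eigendirection $(0,0,1)$, of slope $\infty$, and the $+1$ eigendirection $(1,1,0)$, of slope

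$$
\mu_0=g(\tau)/2 .
$$

Let $T$ be the flow map from the section $x=\pi/2$ to its image under $RG$, followed by $(RG)^{-1}$. It is the product of two involutions, namely $R$ and $G$ transported along the arc. Multiplying the two linear reflections at $s=\tau$ gives

$$
\det dT=1,\qquad \operatorname{tr}dT=\frac{2(2\mu_0-\mu_1-\mu_2)}{\mu_2-\mu_1}.
$$

We call T1 *elliptic* if $|\operatorname{tr}dT|<2$. This is equivalent to $\mu_1(\tau)<\mu_0<\mu_2(\tau)$.

**Lemma 4.** *For all parameters, $\mu_2(\tau)>\mu_0$. The zero of $J$ is unique and depends analytically on $(V,D)$.*

*Proof.* The function $\nu=1/\mu_2$ solves $\nu'=c_{12}+(c_{11}-c_{22})\nu-c_{21}\nu^2$ with $\nu(0)=0$. For $\bar\nu=2\tan\eta/S$, the left side of this equation minus the right side equals

$$
V\Big[\frac1{\cos\theta\cos^2\eta}-\cos\theta-f\sin\theta\Big]
+\bar\nu\Big[(1-2D)e\tan^2\eta+h(2\tan\theta-f)+gV\sin\theta+\bar\nu gh\Big].
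$$

Since $f\le\tan\theta$, the first bracket is positive for $s>0$. The second is at least $h\tan\theta-e\tan^2\eta=Z\tan\eta/\cos\theta\ge0$. Comparison gives $\nu(\tau)<2\tan X$.

By (2.2),

$$
\tan X-\sin X\cos X=\sin^2X\tan X\le\frac V{\sqrt2}\Big(\frac\pi2-X\Big)\tan X\le\frac V{\sqrt2}.
$$

Thus $\tan X\le N(\tau)$. As $B(\tau)\le1$, we get $\nu(\tau)<2N(\tau)/B(\tau)=1/\mu_0$.

Near a zero of $J$, let $s_1,s_2$ be the times of arrival at the planes $x=\eta$ and $\theta=\pi/4$. They are analytic, and $J$ has the sign of $s_1-s_2$. The variation produced by increasing $\theta_1$ has slope $\mu_2$ and $\delta\eta>0$, so

$$
\frac{d(s_1-s_2)}{d\theta_1}=\frac{\delta\theta}B-\frac{\delta\eta}{2N}=\frac{\delta\eta}B(\mu_2-\mu_0)>0 .
$$

Hence $J$ crosses zero only upward, and so only once. Analyticity follows from the implicit function theorem. ∎

The trace is therefore analytic in $(V,D)$, and $\mathcal E$ is relatively open. It remains to verify $\mu_1(\tau)<\mu_0$ in the three cases of Theorem 1.

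**A barrier.** Put $p=x-\eta$, $q=x+\eta$, $\phi=\pi/4-\theta$ and $W=\sqrt2V$. Then $e+h=\cos p$, $e-h=\cos q$, $S=\cos2\phi$, and in forward time

$$
\dot p=\sin q+W\cos\phi,\qquad \dot q=\sin p+W\sin\phi,\qquad \dot\phi=B\ge DS\cos p .\tag{2.4}
$$

The arc runs from $p=\phi=0$ to $p=q=\pi/2$, with $0<p<q<\pi/2$ in between. Define

$$
\begin{aligned}
Y&=\sqrt2Z=\sin p\cos\phi-\sin q\sin\phi,&
U&=\sqrt2u=\sin q\cos\phi+\sin p\sin\phi,\\
\Gamma&=(1-D)S(U+W)-Y\sin2\phi,&
H&=\cos^2p\sin q\cos\phi-\cos^2q\sin p\sin\phi .
\end{aligned}
$$

Inside the arc, $H>0$. By (2.1),

$$
\frac{dY}{d\phi}=W+\frac{\Gamma}{h/e+DS},\qquad
\frac{dU}{d\phi}\le\frac{(U+W)\tan2\phi+2Y}{D}\quad(D>0).\tag{2.5}
$$

**Lemma 5.** *T1 is elliptic if, for $0<s<\tau$,*

$$
\Gamma H<2(1-D)SeB\cos p\cos q .\tag{2.6}
$$

*Proof.* Let $M(s)$ be the slope of the vector $(\delta p,\delta q,\delta\phi)=(\cos q\sin\phi,\ \cos p\cos\phi,\ 0)$. This vector has $\delta x,\delta\eta>0$, and $M=g\,\delta x/(\delta\eta+f\,\delta x)$. Thus $M(0+)=0$ and $M(\tau)=\mu_0$. It also satisfies

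$$
\delta Y=0,\qquad \delta U=\cos p\cos q,\qquad \delta(h/e)=H/(2e^2).
$$

A nearby vector with $\delta\phi=0$ has slope greater than $M$ exactly when $\delta Y>0$.

Use $\phi$ as the independent variable, and take the variational solution equal to our vector at a given point. By (2.5), at that point

$$
\frac{d(\delta Y)}{d\phi}=\frac{2(1-D)SeB\cos p\cos q-\Gamma H}{2B^2}>0 .
$$

Since $\phi$ decreases with $s$, solutions of (2.3) cross $M$ strictly downward. So $M$ is a strict supersolution on $(0,\tau)$, and $\mu_1(\tau)<M(\tau)=\mu_0$. ∎

**Case (a).** For $D=1$ we have $\Gamma=-Y\sin2\phi<0$, so (2.6) holds.

**Case (b).** Let $W=1/\sqrt2$ and $12/13\le D<1$. Inequality (2.6) holds wherever $\Gamma\le0$. At a zero of $\Gamma$, (2.5) gives

$$
\frac d{d\phi}\frac\Gamma S\le\frac YD\big[\tan^22\phi+2(1-D)\big]-W\tan2\phi-\frac{2Y}{\cos^22\phi}<0 .
$$

Hence $\Gamma>0$ only on an initial interval of $\phi$. On that interval $Y\ge W\phi$, again by (2.5).

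We next bound the arc. From (2.4), $d\phi/dp\ge D\cos2\phi\cos p/(1+W)$. Integration gives $\sec2\phi\ge\cosh(1.08\sin p)$. The function $\sqrt{(1-\operatorname{sech}v)/2}=\sin(\frac12\arctan\sinh v)$ is concave for $v\ge0$ and exceeds $0.44$ at $v=1.08$. So $\sin\phi\ge0.44\sin p$.

It follows that $(\sin q+W)\,dq\ge(1+0.44W)\sin p\,dp$. Integrating to the end of the arc,

$$
\cos q+W(\pi/2-q)\ge1.311\cos p .
$$

If $\cos q\le0.73$, then $\pi/2-q\le1.122\cos q$. Whether or not this is so, we conclude that

$$
\cos q\ge0.73\cos p .\tag{2.7}
$$

Now let $\phi\le0.3$. As long as $\sin p\le0.6$, (2.7) gives $\sin q\le0.812$, and

$$
\frac{d\sin p}{d\phi}\le\frac{\sin q+W}{D\cos2\phi}\le\frac{13}{12}\cdot\frac{1.52}{0.825}<2 .
$$

Therefore $\sin p\le2\phi$ throughout $\phi\le0.3$. With (2.7), this yields

$$
\sin q\le0.684+1.56\phi^2,\qquad U+W\le1.392+3.56\phi^2 .
$$

If $\Gamma$ were still positive at $\phi=0.3$, we would have $U+W>13W(0.3)\tan0.6>1.88$, contradicting the last bound. So wherever $\Gamma>0$ we have $\phi<0.3$, and

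$$
\frac\Gamma{(1-D)S}\le U+W-26W\phi^2\le1.392-14.8\phi^2 .
$$

On the other hand, $H\le\cos^2p\sin q$ and $2e\ge1.73\cos p$. Hence, for $\phi\le0.3$,

$$
\frac{2eB\cos p\cos q}H\ge1.73\cdot0.73\,\frac{DS\cos^2p}{\sin q}
\ge1.165\,\frac{(1-2\phi^2)(1-4\phi^2)}{0.684\,(1+2.3\phi^2)}\ge1.70-14.2\phi^2 .
$$

These two estimates prove (2.6).

**Case (c).** By (2.2), $\eta\le\pi/4$, so

$$
Nc_{21}=\sin^2x+V\cos\theta\,(a-DbS)\le2N^2 .
$$

We also have

$$
(\log N)'=-e-fh-gV\sin\theta,\qquad(\log S)'=2De\cos2\theta+2h\cot2\theta,
$$

and $gV\sin\theta\le\theta'\tan\theta$. Thus $c_{22}-c_{11}\le\big(\log(NS/\cos^2\theta)\big)'$. Dropping the quadratic term in (2.3) gives $\big(\mu_1\cos^2\theta/(NS)\big)'\le\cot\theta$. With $N_\tau=N(\tau)$, we obtain

$$
\mu_1(\tau)\le2N_\tau\int_0^\tau\cot\theta\,ds,\qquad \mu_0\ge\frac D{2N_\tau}.
$$

By (2.2), $2h/S\le\pi Ve$. Setting $\beta=2D+\pi V$, we have

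$$
(\log\tan\theta)'=2De+2h/S\le-\beta(\log N)',
$$

so $\cot\theta\le(N/N_\tau)^\beta$. Since $ds=-dx/N$ and $x/3\le N\le2$ for $V\le1$, it follows that

$$
\mu_1(\tau)/\mu_0\le C(D)\,N_\tau^{2-\beta}.
$$

Finally, (2.2) gives $N_\tau\le\sin X+V=O(\sqrt V)$. For fixed $D\in(0,1)$ the ratio tends to zero with $V$, which proves (c).

### 2.4 Elliptic islands

The trace of $dT$ is not constant. To see this, take $D=0$ and use $p$ as the independent variable in (2.4). Then $dq/dp$ increases with $\phi$. Also $d\phi/dp$ increases with $q$, since its $q$-derivative has the sign of $1-\cos p\cos q+W\sin q\cos\phi$.

The variation with $(\delta q,\delta\phi)=(1,0)$ at $p=0$, which has slope $\mu_0$, therefore ends with $\delta q,\delta\phi>0$. Its slope at $s=0$ is negative. Hence $\mu_0\notin[\mu_1(\tau),\mu_2(\tau)]$, and T1 is hyperbolic when $D=0$.

A nonconstant analytic function pulls null sets back to null sets. So for almost every point of $\mathcal E$, the multipliers are $e^{\pm2\pi i\gamma}$ with $\gamma$ Diophantine. Fix such a point. In a suitable formal complex coordinate, $R$ is conjugation and $T$ has the normal form

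$$
\zeta\mapsto\zeta\exp i\Big(2\pi\gamma+\sum_{k\ge1}a_k|\zeta|^{2k}\Big),\qquad a_k\in\mathbb R .
$$

If all the $a_k$ vanish, (L) linearizes $T$. Taking real parts of the Taylor coefficients makes the linearization real, and a neighborhood of the fixed point is filled by invariant circles.

Otherwise let $a_k$ be the first nonzero coefficient. Normalize to a sufficiently high finite order and put $\zeta=\sqrt{\epsilon r}\,e^{i\vartheta}$, with $1\le r\le2$. The map has the form required by (S), with $\delta=\epsilon^k$, $\omega=a_kr^k$ and $\xi_1,\xi_2=O(\sqrt\epsilon)$.

In both cases, arbitrarily small invariant curves surround the fixed point. Each bounds an invariant disk, whose points advance by $(\pi,\pi)$, up to a bounded error in total, at every second return. The return times are bounded, so the disk sweeps out a ballistic island. The island has positive volume and $|\dot{\mathbf r}|\le1+V$, whence $ct^2\le{\rm MSD}(t)\le(1+V)^2t^2$ for large $t$. This completes the proof of Theorem 1. ∎

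## 3 Long-time behavior of slow swimmers

Throughout this section,

$$
L=\log(1/V),\qquad D=\kappa VL,\qquad \delta=\sqrt{VL},\qquad \sigma=\psi/V,\qquad \mathbf v(\theta)=(\cos\theta,\sin\theta).
$$

All estimates are uniform for $\kappa$ in a compact subset of $(0,\infty)$. The *corners* of the vortex lattice are the points $(i\pi,j\pi)$. The *edges* joining them are oriented by the fluid flow, so that $\psi>0$ on their left. Near the midpoint of an edge, we use $(\sigma,\theta)$ as coordinates on its perpendicular bisector.

### 3.1 Passage of a corner

**Lemma 6.** *Let an edge with unit direction $\mathbf d$ lead to a corner at which $\cos x\cos y=\varepsilon=\pm1$. Start on its bisector at $(\sigma,\theta)$, and put $\sigma_c=\sigma+\frac\pi2\mathbf d\times\mathbf v(\theta)$. Let the data range over a compact set on which $\sigma_c\ne0$. For small $V$, the orbit turns left if $\sigma_c>0$ and right if $\sigma_c<0$. It reaches the bisector of the next edge, of direction $\tilde{\mathbf d}$, with*

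$$
\begin{aligned}
\tilde\sigma&=\sigma_c+\tfrac\pi2\tilde{\mathbf d}\times\mathbf v(\theta)+O(VL^2),\\
\tilde\theta&=\theta+VL\sigma_c+\varepsilon D\sin2\theta\,\big(\log|\sigma_c|-L\big)+O(V).
\end{aligned}\tag{3.1}
$$

*The map is holomorphic, with the same estimates, on a complex neighborhood independent of $V$. There $|\sigma_c|$ means the appropriate one of $\pm\sigma_c$. Along the passage, $\theta$ varies by $O(VL^2)$, and*

$$
\int\psi\,dt=VL\sigma_c+O(V),\qquad\int|\psi|\,dt=O(VL).\tag{3.2}
$$

*Proof.* The statement is covariant under the translations, the two reflections and $RG$. We may therefore assume that the orbit descends along the $y$-axis to the origin and that $\sigma_c>0$. Equations (1.1) give the exact identity

$$
d(\sigma-\mathbf r\times\mathbf v)=-(\mathbf r\cdot\mathbf v)\,d\theta .\tag{3.3}
$$

First use $y$ as the independent variable, from $\pi/2$ to $\sqrt V$, with $x=\arcsin(V\sigma/\sin y)$. Let $x_1$ be the value of $x$ reached. Then use $x$ as the independent variable, with $y=\arcsin(V\sigma/\sin x)$. Follow the segment from $x_1$ to $\sqrt V$, and then the real axis to $\pi/2$. This prescription also makes sense for complex data.

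As long as $\sigma$ and $\theta$ remain bounded, the other coordinate is $O(\sqrt V)$ on each part. On the two parts, respectively,

$$
dt=-\big(1+O(\sqrt V)\big)\frac{dy}{\sin y},\qquad dt=\big(1+O(\sqrt V)\big)\frac{dx}{\sin x}.
$$

Hence $\int|dt|=O(L)$ and $\int|d\theta|=O(VL^2)$. By (3.3),

$$
\sigma-\mathbf r\times\mathbf v=\sigma_c+O(VL^2).
$$

In particular, $x_1=\sqrt V\sigma_c\big(1+O(\sqrt V)\big)$. Thus $|x|\asymp\sqrt V$ on the segment, provided the complex neighborhood is small. The bounds close by continuity, and they give the first line of (3.1).

They also give $\sigma=\sigma_c+O(y)$ on the first part and $\sigma=\sigma_c+O(|x|)$ on the second. Each integral of $1/\sin$ has size $L/2+O(1)$, which proves (3.2). Finally,

$$
\int\cos x\cos y\,dt=-\log\sin\sqrt V-\log\sin x_1+O(\sqrt VL)=L-\log\sigma_c+O(\sqrt VL).
$$

Freezing $\sin2\theta$ in the equation for $\theta$ costs $O(DL\cdot VL^2)=O(V)$. This proves the second line of (3.1). ∎

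### 3.2 The return map

Fix coprime odd $m,n>0$. Put $\rho=\sqrt{m^2+n^2}$ and $\theta_0=\arctan(n/m)$. Choose the edge from the origin to $(\pi,0)$ if $n\equiv1\pmod4$, and to $(-\pi,0)$ if $n\equiv3\pmod4$. On its bisector write

$$
\sigma=\frac{\pi z}{2\rho},\qquad\theta=\theta_0+\frac{\delta w}{2\rho^2},\qquad -1<z<1 .
$$

Let $k_0$ be the even one of the numbers $(1\mp n)/2$. Give the corner $(i\pi,j\pi)$ the *index* $k=k_0+ni-mj$, and set

$$
\ell_k=k+\frac{z-1}2 .
$$

The index identifies the corners modulo translation by $\pi(m,n)$, and $\varepsilon=(-1)^k$.

By Lemma 6, during any fixed number of passages we have $\sigma_c=\pi\ell_k/\rho+O(\delta)$. The orbit therefore follows the path of edges that turns left at *positive* corners ($k\ge1$) and right at *negative* corners ($k\le0$).

**Lemma 7.** *This path is invariant under translation by $\pi(m,n)$. Its turns in one period come in pairs, with indices $k$ and $1-k$. Here $k$ runs through the odd integers in $[1,m+n)$, the even integers in $[2,m)$, and the even integers in $[2,n)$.*

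*Proof.* Apply the turning rule to all edges. Each edge has one successor and one predecessor. Each turn is made around a cell in which $\psi$ has the sign of the corner.

A path passes from one cell to the next precisely along an edge whose endpoints have opposite signs. The index increases with $x$ and decreases with $y$. Checking the four edge directions shows that the new cell is always above or to the right of the old one.

Call a cell *mixed* if it has corners of both signs. A path turning in a mixed cell must leave it for another mixed cell, in both directions of time. Mixed cells lie in a strip of slope $n/m$, so such a path crosses every horizontal grid line. Each of these lines has exactly one edge with a change of sign. There is therefore only one such path, and it contains every turn made in a mixed cell. It contains our initial edge, and by uniqueness it is invariant under the translation.

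A cell with $\psi>0$ has corner indices $k,\ k+n,\ k+n-m,\ k-m$, with $k$ even. It is mixed exactly when $1-n\le k\le m$. Among such cells:

- the positive corners of the first type have the even indices in $[2,m)$;
- those of the second type have the odd indices in $[1,m+n)$;
- those of the third type have the even indices in $[2,n)$;
- the fourth corner is negative.

Point reflection about the midpoint of the initial edge changes the sign of $\psi$ and sends $k$ to $1-k$. This gives the remaining turns. ∎

There are $m+n-1$ pairs. Summing over one period,

$$
\sum\varepsilon=0,\qquad\sum\ell_k=(m+n-1)z,\qquad\sum\varepsilon\log|\ell_k|=-2\Lambda(z).\tag{3.4}
$$

Let $P$ be the flow map from the initial bisector to its translate by $\pi(m,n)$, with the two identified. We add the increments (3.1). The increment of $\sigma$ is $\pi\rho\sin(\theta-\theta_0)+O(VL^2)$.

The terms $\varepsilon DL\sin2\theta$ cancel up to $O(V^2L^4)$, because $\sum\varepsilon=0$ and $\theta$ varies by $O(VL^2)$. Using (3.4) and $\sin2\theta_0=2mn/\rho^2$, the increment of $\theta$ is

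$$
VL\Big[\frac\pi\rho(m+n-1)z-\frac{4\kappa mn}{\rho^2}\Lambda(z)\Big]+O(V).
$$

Consequently

$$
P(z,w)=(z,w)+\delta\big[(w,F(z))+O(1/L)\big],\qquad F(z)=8mn\big(Kz-\kappa\Lambda(z)\big).\tag{3.5}
$$

This holds on a fixed complex neighborhood of any compact rectangle in $(-1,1)\times\mathbb R$. By Cauchy's estimates it may be differentiated.

The reversor $(x,y,\theta)\mapsto(\pm\pi-x,-y,\theta)$ preserves the initial bisector and exchanges the translations by $\pm\pi(m,n)$. Hence $P$ is reversed exactly by $(z,w)\mapsto(-z,w)$.

### 3.3 Dissipative behavior

Expand $\Lambda(z)=\sum_{j\ \rm odd}\lambda_jz^j/j$. For $j\ge3$,

$$
\lambda_j\ge1-2\sum_{i\ge1}(4i-1)^{-3}>0.9 .
$$

Thus $\Lambda(z)/z$ has positive derivative on $(0,1)$ and tends to infinity as $z\to1$. If $\kappa\Lambda'(0)<K$, the zeros of $F$ are therefore $0$ and a pair $\pm z_*$, with $F'(0)>0$ and $F'(\pm z_*)<0$.

In $\lambda_1=\Lambda'(0)$, the positive terms after the first are $1/5,1/9,\dots$. They can be matched one to one with larger terms from the two negative lists $1/3,1/7,\dots$. So $\Lambda'(0)\le1$. Also $m+n-1\ge\sqrt{mn}$ and $\rho\ge\sqrt{2mn}$ give $K\ge\pi/(2\sqrt2)$. The hypothesis thus holds for all $(m,n)$ when $\kappa<\pi/(2\sqrt2)$.

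By (3.5) and the implicit function theorem, $P$ has fixed points $(\pm z_*,0)+O(1/L)$. Their multipliers are

$$
1\pm i\delta\sqrt{-F'(z_*)}+O(\delta/L).
$$

These are nonreal, so their squared modulus is $\det dP$. Formula (3.5) is too coarse to decide whether this is less than one, but an exact identity settles the question.

The divergence of (1.1) is $-2D\cos x\cos y\cos2\theta$, and

$$
\frac d{dt}\log\sin2\theta=2\psi\cot2\theta-2D\cos x\cos y\cos2\theta .
$$

On our orbits $\theta$ is periodic and $\theta=\theta_0+O(\delta)$. Liouville's formula, followed by (3.2) and (3.4), gives

$$
\log\det dP=-2\int\psi\cot2\theta\,dt
=VL\Big[\mp\frac{\pi(m^2-n^2)(m+n-1)}{mn\rho}\,z_*+o(1)\Big]\tag{3.6}
$$

at the fixed point near $(\pm z_*,0)$.

For $m\ne n$ the two values are nonzero and of opposite sign. One fixed point is therefore asymptotically stable, and the other is repelling. Each gives an orbit that closes on the torus after two returns, with winding numbers $(m,n,0)$. This proves Theorem 2(a). The contraction per return is only of order $V\log(1/V)$, so the attraction is slow.

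### 3.4 Conservative behavior

The map (3.5) approximates the time-$\delta$ map of $\dot z=w$, $\dot w=F(z)$. This system conserves $E=w^2/2+\Phi(z)$, where $\Phi(z)=-\int_0^zF$. The even potential $\Phi$ has a local maximum $0$ at $z=0$ and minima at $\pm z_*$. Its boundary value is

$$
\Phi(1)=4mn\Big(2\kappa\int_0^1\Lambda-K\Big).
$$

Under the hypothesis of Theorem 2(b), $\Phi(1)>0$. Each level $0<E<\Phi(1)$ is then a closed curve surrounding all three equilibria. Its period tends to infinity as $E\downarrow0$. So there is a compact interval of energies on which the frequency $\omega(E)$ has nonzero derivative.

On the corresponding annulus use coordinates $(\vartheta,E)$, where $\vartheta$ is the phase measured from the half-axis $z=0$, $w>0$. The reversor becomes $(\vartheta,E)\mapsto(-\vartheta,E)$. On a fixed complex neighborhood, (3.5) becomes

$$
(\vartheta,E)\mapsto\Big(\vartheta+\delta\big(\omega(E)+O(1/L)\big),\ E+\delta\,O(1/L)\Big).
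$$

For small $V$, (S) gives an invariant curve in the annulus. A small change of $\kappa$ only adds a small term to the errors, so the conclusion is locally uniform in $\kappa$.

The curve bounds an invariant disk containing the fixed points of Section 3.3. Every point of the disk advances by $\pi(m,n)$, up to a bounded error in total, at each return. The disk thus sweeps out a ballistic island. This proves Theorem 2(b).

The island and the local basin of an attractor both have positive volume. The estimate ${\rm MSD}(t)\asymp t^2$ follows as in Section 2.4, completing Theorem 2. ∎

*Proof of Corollary 3.* For $(m,n)=(1,1)$ we have $\Lambda=\operatorname{artanh}z$, $K=\pi/(2\sqrt2)$ and $\int_0^1\Lambda=\log2$. Theorem 2(b) gives an island for

$$
\frac\pi{4\sqrt2\log2}<\kappa<\frac\pi{2\sqrt2},
$$

an interval containing $[0.81,1.11]$. For these $\kappa$, part (a) applies simultaneously to any finite set of pairs with $m\ne n$, once $V$ is small. Different pairs give different attractors. Ratios of odd integers are dense in $(0,\infty)$, and the reflections supply the other quadrants.

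For $(m,n)=(3,1)$ we have $K=\pi\sqrt{10}/4=2.483\ldots$ and

$$
\Lambda=\operatorname{artanh}z+\operatorname{artanh}(z/5)-\operatorname{artanh}(z/3),\qquad\Lambda'(0)=13/15 .
$$

The formula $\int_0^1\operatorname{artanh}(z/c)\,dz=\operatorname{artanh}(1/c)+\frac c2\log(1-c^{-2})$, for $c>1$, gives $2\int_0^1\Lambda=1.247\ldots$. Both inequalities of Theorem 2 hold for $2\le\kappa\le2.8$. ∎

## 4 Summary

The conservative and dissipative ballistic motions observed in [1] both occur in (1.1). The orbit T1 exists for all parameters. It is elliptic for rods at every speed, for every non-spherical shape at low speed, and at the bacterial values $(1/2,12/13)$. On open sets of parameters, an island coexists with any prescribed number of attractors moving in different directions. On another open set, an invariant torus encloses an attractor together with a repeller. Wherever we obtain an island or an attractor, the diffusion exponent averaged over initial conditions is exactly $2$.

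Three questions are not settled here. Theorem 1 gives islands at almost every parameter near $(1/2,12/13)$, but does not decide that single point. The attractors of Theorem 2 require small $V$ and $D$, whereas those described in detail in [1] lie near $(0.6,0.84)$. Finally, the exponent near $1.4$ measured in [1] concerns a single orbit in the chaotic region, and a proof of such Lévy statistics remains open.
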